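\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\GG{\mathcal{G}}
\def\KK{\mathcal{K}}
\def\RR{\mathcal{R}}
\def\one{\mathbf{1}}
\def\tL{\widetilde{\Lambda}}
\def\KP{\operatorname{KP}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[Desingularising higher-rank graphs]{Desingularising a higher-rank graph through its boundary-path space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the partially-defined shifts on the boundary-path space to decide whether the Drinen--Tomforde desingularisation extends to finitely-aligned $k$-graphs. When $\Lambda$ is row-finite in all but one colour, we realise $C^*(\Lambda)$, together with its diagonal, as a full corner in the algebra of a row-finite $k$-graph with no sources. For every $k\ge2$ we then exhibit a finitely-aligned $k$-graph, row-finite in all but two colours, whose $C^*$-algebra has no diagonal-preserving stable isomorphism with the algebra of any row-finite graph of rank at most $k$.
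\end{abstract}
\maketitle

\section{Introduction}

In \cite{dt}, Drinen and Tomforde showed how to replace a countable directed graph by a row-finite graph with no sources, so that the $C^*$-algebra of the old graph is a full corner in that of the new one. The new graph is called a \emph{desingularisation}. Their construction respects the diagonal subalgebras and the underlying groupoids \cite{w2,crs}, and it is the standard way of passing from row-finite graphs to arbitrary ones.

The same problem arises for the $k$-graphs of Kumjian and Pask \cite{kp}. The $C^*$-algebra is defined for all finitely-aligned $k$-graphs \cite{rsy}, but tools such as Evans's spectral sequence \cite{ev} were built for row-finite graphs with no sources. There are two kinds of singular vertex to remove. Farthing \cite{f} removed the sources from row-finite $k$-graphs, and Webster \cite{w1} showed that this construction too respects the diagonal. Farthing's method does not remove infinite receivers, because a tail added in one colour has to be compatible with the factorisation rules in all the others. To our knowledge, it has remained open whether every finitely-aligned $k$-graph has a desingularisation.

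We answer this question using the idea of Brownlowe's paper \cite{b}. He realised $C^*(\Lambda)$ as an Exel crossed product of $C_0(\partial\Lambda)$ by the shifts on the boundary-path space $\partial\Lambda$. In that picture the singular vertices show up as the failure of the shifts to be everywhere defined. So instead of adding tails to $\Lambda$, we keep $\partial\Lambda$ and its orbits, and look for new shifts which are everywhere defined. We record these partial dynamical systems by the groupoids of Farthing, Muhly and Yeend \cite{fmy}.

The answer depends on the number of colours in which $\Lambda$ has infinite receivers. If there is at most one such colour, then $\Lambda$ has a desingularisation. With two such colours there need not be one. Our main result gives, for every $k\ge2$, a finitely-aligned $k$-graph whose groupoid is not equivalent to the groupoid of any row-finite graph of rank at most $k$. No compatibility with the degree maps is assumed. The result concerns equivalences which respect the diagonal, as those of \cite{dt,f} do. It does not rule out Morita equivalences of $C^*$-algebras which ignore the diagonal.

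Some of our tools have antecedents elsewhere. Finite sets of paths closed under minimal common extensions are used in \cite{rsy} to analyse the core. Splitting off the longest initial segment that lies in a given family, and checking closure conditions on generators, are techniques from Garside theory \cite{d}. Our obstruction looks at words whose partial degrees stay below a bound, an idea familiar from the invariant of Bieri, Neumann and Strebel \cite{bns}.

Section~\ref{prelim} fixes notation and defines desingularisations. In Section~\ref{positive} we build a row-finite $k$-graph from a suitable subcategory of a skew product, and deduce the positive result. Section~\ref{negative} contains the counterexample. It uses an estimate for cocycles whose proof is deferred to the appendix. In Section~\ref{connections} we compare our results with \cite{dt} and \cite{f}, and apply them to Kumjian--Pask algebras.

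\section{Preliminaries}\label{prelim}

\subsection{$k$-graphs and their boundary paths}

We write $e_1,\dots,e_k$ for the standard basis of $\Z^k$ and $\one$ for its sum. We order $\Z^k$ coordinatewise, write $\vee$ for the coordinatewise maximum, and use the supremum norm.

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that each $\lambda$ of degree $m+n$ factors uniquely as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We put $\Lambda^n:=d^{-1}(n)$, and for $S\subseteq\Lambda$ we put $vS:=\{\lambda\in S:r(\lambda)=v\}$. The \emph{length} $|\lambda|$ is the sum of the coordinates of $d(\lambda)$. Elements of $\Lambda^{e_i}$ are \emph{edges of colour $i$}. We call $\Lambda$ \emph{row-finite in colour $i$} if every $v\Lambda^{e_i}$ is finite, and \emph{row-finite} if this holds for all $i$. It has \emph{no sources} if every $v\Lambda^n$ is nonempty. It is \emph{finitely aligned} if all the sets
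\[
\Lambda^{\min}(\lambda,\mu):=\{(\alpha,\beta):\lambda\alpha=\mu\beta,\ d(\lambda\alpha)=d(\lambda)\vee d(\mu)\}
\]
are finite.

\begin{lemma}\label{edges}
Let $\Lambda$ be a $k$-graph.
\begin{itemize}
\item[(a)] If $\Lambda^{\min}(e,f)$ is finite for all edges $e,f$, then $\Lambda$ is finitely aligned.
\item[(b)] Let $\Sigma$ be the subcategory generated by $\Lambda^0$ and a set $E$ of edges. If $\Lambda^{\min}(e,f)\subseteq\Sigma\times\Sigma$ for all $e,f\in E$, then $\Lambda^{\min}(\lambda,\mu)\subseteq\Sigma\times\Sigma$ for all $\lambda,\mu\in\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\lambda=\lambda_1\lambda_2$ and $(\alpha,\beta)\in\Lambda^{\min}(\lambda,\mu)$. Factoring $\lambda\alpha$ at degree $d(\lambda_1)\vee d(\mu)$ gives
\[
(\alpha_1,\beta_1)\in\Lambda^{\min}(\lambda_1,\mu)\quad\text{and}\quad(\alpha,\beta_2)\in\Lambda^{\min}(\lambda_2,\alpha_1)
\]
with $\beta=\beta_1\beta_2$ and $|\alpha_1|\le|\mu|$. Both assertions are trivial when $\lambda$ or $\mu$ is a vertex, and hold by hypothesis for two edges. They follow in general by symmetry and induction on $|\lambda|+|\mu|$.
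\end{proof}

For $m\in(\N\cup\{\infty\})^k$, a \emph{path of degree $m$} is a degree-preserving functor $x$ into $\Lambda$ from the $k$-graph $\{(p,q)\in\N^k\times\N^k:p\le q\le m\}$, in which $(p,q)$ has degree $q-p$. The paths $x(0,n)$ are its \emph{initial segments}. For $n\le d(x)$, the shift $\sigma_n(x)$ is obtained by deleting $x(0,n)$.

A set $E\subseteq v\Lambda$ is \emph{exhaustive} if each $\mu\in v\Lambda$ has a common extension with some member of $E$. A path $x$ is a \emph{boundary path} if, for all $n\le d(x)$, every finite exhaustive subset of $r(\sigma_n(x))\Lambda$ contains an initial segment of $\sigma_n(x)$. We write $\partial\Lambda$ for the set of boundary paths, and $D_\lambda$ for the set of those with initial segment $\lambda$.

Let $\Lambda$ be finitely aligned. We use the following facts from \cite[Section~5]{fmy} and \cite[Section~3]{b}. The set $\partial\Lambda$ is closed under shifts and under the maps $x\mapsto\lambda x$, and each $D_v$ is nonempty. The sets $D_\lambda\setminus\bigcup_{\nu\in F}D_{\lambda\nu}$, for finite $F\subseteq s(\lambda)\Lambda$, form a basis of compact open sets for a Hausdorff topology. The shift $\sigma_{d(\lambda)}$ is a homeomorphism of $D_\lambda$ onto $D_{s(\lambda)}$. If $\Lambda$ is row-finite with no sources, then $\partial\Lambda$ is the set $\Lambda^\infty$ of paths of degree $(\infty,\dots,\infty)$, and the sets $D_\lambda$ form a basis.

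\subsection{Groupoids and desingularisations}

The shifts generate the groupoid
\[
\GG_\Lambda:=\{(x,m-n,y):x,y\in\partial\Lambda,\ m\le d(x),\ n\le d(y),\ \sigma_m(x)=\sigma_n(y)\},
\]
with product $(x,p,y)(y,q,z)=(x,p+q,z)$. This is a second-countable Hausdorff \'etale groupoid with unit space $\partial\Lambda$. It is covered by the compact open bisections
\[
Z(\lambda,\mu):=\{(\lambda z,d(\lambda)-d(\mu),\mu z):z\in D_{s(\lambda)}\},\qquad s(\lambda)=s(\mu).
\]
So a subset is relatively compact if and only if finitely many $Z(\lambda,\mu)$ cover it. We put $Z(\lambda):=Z(\lambda,s(\lambda))$. A \emph{cocycle} on a groupoid means a continuous homomorphism into some $\Z^l$. The \emph{degree cocycle} is $c_\Lambda(x,p,y):=p$.

By \cite[Section~6]{fmy}, the map $s_\lambda\mapsto 1_{Z(\lambda)}$ gives an isomorphism $C^*(\Lambda)\cong C^*(\GG_\Lambda)$. By the gauge-invariant uniqueness theorem \cite[Theorem~4.2]{rsy}, this algebra is also $C^*_r(\GG_\Lambda)$. Its \emph{diagonal} is $C_0(\partial\Lambda)=\overline{\operatorname{span}}\{s_\lambda s_\lambda^*:\lambda\in\Lambda\}$, the coefficient algebra of the crossed product in \cite{b}.

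\begin{definition}\label{def desing}
A \emph{desingularisation} of a finitely-aligned $k$-graph $\Lambda$ is a row-finite $k$-graph $\Gamma$ with no sources such that $\GG_\Lambda\cong\GG_\Gamma|_U$ for some clopen set $U\subseteq\Gamma^\infty$ which meets every orbit.
\end{definition}

We need the following case of \cite[Theorem~3.3]{crst}.

\begin{thm}[Carlsen, Ruiz, Sims and Tomforde]\label{reconstruct}
Let $G$ and $H$ be second-countable, locally compact, Hausdorff \'etale groupoids with torsion-free abelian isotropy groups. Then $G\cong H$ if and only if some isomorphism $C^*_r(G)\to C^*_r(H)$ carries $C_0(G^{(0)})$ onto $C_0(H^{(0)})$.
\end{thm}

The isotropy groups of $\GG_\Lambda$ embed in $\Z^k$. So Definition~\ref{def desing} asks exactly for a diagonal-preserving isomorphism of $C^*(\Lambda)$ onto a full corner $1_UC^*(\Gamma)1_U$.

We write $\RR$ for the discrete equivalence relation $\N\times\N$, so that $C^*_r(\RR)=\KK$ with diagonal $c_0$. By \cite{crs}, two of our groupoids $G,H$ are equivalent if and only if $G\times\RR\cong H\times\RR$.

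\section{The row-finite $k$-graph of a window}\label{positive}

Throughout this section $\Lambda$ is a finitely-aligned $k$-graph.

\begin{thm}\label{one colour}
Suppose that $\Lambda$ is row-finite in all but at most one colour. Then $\Lambda$ has a desingularisation $\Gamma$. It can be chosen so that $c_\Lambda=Q\circ c_\Gamma$ on $\GG_\Lambda\cong\GG_\Gamma|_U$ for some $Q\in GL_k(\Z)$.
\end{thm}

The new shifts will delete initial segments whose degree depends on the path. To arrange that they commute, we work in a skew product.

\begin{notation}
Let $\tL:=\Lambda\times\Z^k$ be the $k$-graph with
\[
r(\lambda,p)=(r(\lambda),p),\qquad s(\lambda,p)=(s(\lambda),p+d(\lambda)),
\]
composition $(\lambda,p)(\mu,p+d(\lambda))=(\lambda\mu,p)$, and degree $d(\lambda,p)=d(\lambda)$. We call $p$ the \emph{position} of $(\lambda,p)$. We regard $(x,p)\in\partial\Lambda\times\Z^k$ as the path in $\tL$ with initial segments $(x(0,n),p)$. For $q\in\Z^k$ we write $(\lambda,p)+q:=(\lambda,p+q)$ and $(x,p)+q:=(x,p+q)$.
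\end{notation}

\begin{definition}
A \emph{window} for $\Lambda$ is a subcategory $\Sigma\subseteq\tL$ containing all the vertices, together with a matrix $Q\in GL_k(\Z)$, such that:
\begin{itemize}
\item[(W1)] $u\Sigma$ is finite for every $u\in\tL^0$;
\item[(W2)] $\tL^{\min}(\lambda,\mu)\subseteq\Sigma\times\Sigma$ for all $\lambda,\mu\in\Sigma$;
\item[(W3)] the translates $\Sigma_n:=\Sigma+Qn$, $n\in\N^k$, all contain $\Sigma$, and their union is $\tL$; and
\item[(W4)] the only elements of $\Sigma$ at position $0$ are vertices.
\end{itemize}
\end{definition}

\begin{prop}\label{window}
If $\Lambda$ has a window $(\Sigma,Q)$, then it has a desingularisation $\Gamma$ with $c_\Lambda=Q\circ c_\Gamma$.
\end{prop}

We prepare for the proof with two lemmas. Fix a window. Each $\Sigma_n$ satisfies (W1) and (W2), and $\Sigma_m\subseteq\Sigma_n$ for $m\le n$. Call an element of $\tL$ or of $\partial\Lambda\times\Z^k$ \emph{$n$-reduced} if its range is its only initial segment in $\Sigma_n$.

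\begin{lemma}\label{head}
Let $n\in\N^k$, and let $y$ belong to $\tL$ or to $\partial\Lambda\times\Z^k$. Then $y$ factors uniquely as $\lambda z$ with $\lambda\in\Sigma_n$ and $z$ an $n$-reduced path. Every initial segment of $y$ which lies in $\Sigma_n$ is an initial segment of $\lambda$.
\end{lemma}

\begin{proof}
By (W1), $y$ has a longest initial segment in $\Sigma_n$. The rest of $y$ is $n$-reduced because $\Sigma_n$ is closed under composition.

Now take any factorisation $y=\lambda z$ of the stated kind, and let $\nu\in\Sigma_n$ be an initial segment of $y$. The initial segment of $y$ of degree $d(\lambda)\vee d(\nu)$ is $\lambda\alpha=\nu\beta$ with $(\alpha,\beta)\in\tL^{\min}(\lambda,\nu)$. Then $\alpha$ is an initial segment of $z$, and it lies in $\Sigma_n$ by (W2). So $\alpha$ is a vertex. This proves the last assertion, and uniqueness follows.
\end{proof}

We call $\lambda$ and $z$ the \emph{$n$-head} and \emph{$n$-tail} of $y$. For $u\in\tL^0$, let $Y^n_u$ be the set of $n$-reduced elements of $\partial\Lambda\times\Z^k$ with range $u$. It is compact and open by (W1), and $Y^n_u=Y^0_{u-Qn}+Qn$. If $m\le n$, then Lemma~\ref{head} shows that a path is $m$-reduced if and only if its $n$-head is. Hence
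\begin{equation}\label{partition}
Y^m_u=\bigsqcup\{\lambda Y^n_{s(\lambda)}:\lambda\in u\Sigma_n\text{ is $m$-reduced}\}\qquad(m\le n).
\end{equation}

Define
\[
\Gamma:=\{[\lambda,n]:n\in\N^k,\ \lambda\in\Sigma_n\text{ is $0$-reduced, and }Y^n_{s(\lambda)}\neq\emptyset\},
\]
where $[\lambda,n]$ is just an ordered pair. We set
\[
d[\lambda,n]:=n,\qquad r[\lambda,n]:=[r(\lambda),0],\qquad s[\lambda,n]:=[s(\lambda)-Qn,0],
\]
and
\[
[\lambda,m][\mu,n]:=[\lambda(\mu+Qm),m+n].
\]

\begin{lemma}\label{is graph}
$\Gamma$ is a row-finite $k$-graph with no sources.
\end{lemma}

\begin{proof}
The elements of degree $0$ are the $[u,0]$ with $u\in\tL^0$ and $Y^0_u\ne\emptyset$. The source of $[\lambda,n]$ has this form by definition, and its range does by (\ref{partition}).

Let $[\lambda,m]$ and $[\mu,n]$ be composable, and put $\nu:=\lambda(\mu+Qm)\in\Sigma_{m+n}$. Since $\mu+Qm$ is $m$-reduced, $\lambda$ is the $m$-head of $\nu$. So $\nu$ is $0$-reduced. Also $Y^{m+n}_{s(\nu)}=Y^n_{s(\mu)}+Qm$ is nonempty. Thus $[\nu,m+n]\in\Gamma$. Associativity and the identity laws are inherited from $\tL$. Since $\lambda$ is the $m$-head of $\nu$, factorisations in $\Gamma$ are unique.

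For their existence, let $[\nu,m+n]\in\Gamma$, and let $\lambda$ and $\tau$ be the $m$-head and $m$-tail of $\nu$. Then $\lambda$ is $0$-reduced. We have $(\tau,s(\nu))\in\tL^{\min}(\lambda,\nu)$, so $\tau\in\Sigma_{m+n}$ by (W2). By (\ref{partition}), $Y^m_{s(\lambda)}$ contains the nonempty set $\tau Y^{m+n}_{s(\nu)}$. So $[\lambda,m]$ and $[\tau-Qm,n]$ lie in $\Gamma$, and their product is $[\nu,m+n]$.

Finally, $\Gamma$ is row-finite by (W1), and it has no sources by (\ref{partition}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{window}]
Let $Y:=\bigsqcup_uY^0_u$, which is a clopen subset of $\partial\Lambda\times\Z^k$. For $y\in Y$ with $n$-head $\lambda_n$ and $n$-tail $z_n$, put $S_n(y):=z_n-Qn\in Y$. For $m\le n$, the path $\lambda_m$ is the $m$-head of $\lambda_n$. So there is a unique $\kappa(y)\in\Gamma^\infty$ with initial segments $[\lambda_n,n]$. The $(n+m)$-head of $y$ is $\lambda_n$ followed by the $(n+m)$-head of $z_n$, and therefore
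\begin{equation}\label{intertwine}
\kappa\circ S_n=\sigma_n\circ\kappa.
\end{equation}

We have $\kappa^{-1}(D_{[\lambda,n]})=\lambda Y^n_{s(\lambda)}$, which is compact, open and nonempty. So $\kappa$ is continuous, and it is surjective by the finite intersection property. By (W3) and Lemma~\ref{head}, every initial segment of $y$ is an initial segment of some $\lambda_n$, so $\kappa$ is injective. It maps each compact open set $Y^0_u$ onto $D_{[u,0]}$, and hence it is a homeomorphism.

Let $H$ be the reduction to $Y$ of the product of $\GG_\Lambda$ with the discrete equivalence relation $\Z^k\times\Z^k$. We claim that
\[
\Phi\big((x,t,x'),(p,p')\big):=\big(\kappa(x,p),\,Q^{-1}(p+t-p'),\,\kappa(x',p')\big)
\]
defines an isomorphism $\Phi:H\to\GG_\Gamma$.

To see that $\Phi$ takes values in $\GG_\Gamma$, write $x=\alpha z$, $x'=\beta z$ and $t=d(\alpha)-d(\beta)$. By (W3) there are $m,n\in\N^k$ with
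\[
Q(m-n)=p+t-p',\qquad(\alpha,p)\in\Sigma_m,\qquad(\beta,p')\in\Sigma_n.
\]
Then $S_m(x,p)$ is the $0$-tail of $(z,p+d(\alpha)-Qm)$, and $S_n(x',p')$ is the $0$-tail of $(z,p'+d(\beta)-Qn)$. These two paths are equal, so (\ref{intertwine}) gives $\sigma_m(\kappa(x,p))=\sigma_n(\kappa(x',p'))$, as required.

The formula shows that $\Phi$ is an injective homomorphism. Let $\gamma=[(\alpha,p),m]$ and $\gamma'=[(\beta,p'),n]$ have the same source $[(w,q),0]$. By (\ref{intertwine}), $\Phi$ maps the compact open bisection
\[
\big\{\big((\alpha z,d(\alpha)-d(\beta),\beta z),(p,p')\big):(z,q)\in Y^0_{(w,q)}\big\}
\]
onto $Z(\gamma,\gamma')$. It does so homeomorphically, because $r\circ\Phi=\kappa\circ r$. The sets $Z(\gamma,\gamma')$ cover $\GG_\Gamma$, and the claim follows.

By (W4), $\partial\Lambda\times\{0\}$ is a clopen subset of $Y$. It meets every orbit of $H$, since $(x,p)$ and $(x,0)$ lie in the same orbit. The reduction of $H$ to this set is $\GG_\Lambda$, and on it $c_\Gamma\circ\Phi=Q^{-1}\circ c_\Lambda$. So we can take $U:=\kappa(\partial\Lambda\times\{0\})$.
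\end{proof}

\begin{proof}[Proof of Theorem~\ref{one colour}]
We may assume that $\Lambda$ is row-finite in the colours $1,\dots,k-1$. It suffices to find a window. Put $Qn:=(n_1,n_1+n_2,\dots,n_1+\dots+n_k)$ and
\[
\Omega:=-Q\N^k=\{p\in\Z^k:p_k\le p_{k-1}\le\dots\le p_1\le0\}.
\]
The set $\Omega$ is closed under $\vee$, and it has only finitely many points with a given last coordinate. Say that an edge $(e,p)$ \emph{lies over} $\Omega$ if $p$ and $p+d(e)$ belong to $\Omega$. If two edges $\eta,\epsilon$ of different colours lie over $\Omega$, then so do both members of each pair in $\tL^{\min}(\eta,\epsilon)$.

Let $E'$ be the set of all edges over $\Omega$ with colour less than $k$. List the edges of $\Lambda$ of colour $k$ as $f_1,f_2,\dots$. Let $E''$ be the smallest set such that
\begin{itemize}
\item[(i)] $(f_j,p)\in E''$ whenever this edge lies over $\Omega$ and $j\le-p_k$; and
\item[(ii)] if $\eta\in E'$, $\epsilon\in E''$ and $(\alpha,\beta)\in\tL^{\min}(\eta,\epsilon)$, then $\alpha\in E''$.
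\end{itemize}
Then $E''$ consists of edges of colour $k$ over $\Omega$, and the edge $\beta$ in (ii) belongs to $E'$. Let $\Sigma$ be the subcategory generated by $\tL^0\cup E'\cup E''$. It satisfies (W2) by Lemma~\ref{edges}(b). It satisfies (W4) because no $e_i$ belongs to $\Omega$.

We claim that $E''$ has finitely many edges at each position $p\in\Omega$. Fix $p_k$ and induct on $p_1+\dots+p_{k-1}$, which is bounded below. Rule (i) contributes finitely many edges at $p$. An edge contributed by (ii) comes from some $\epsilon\in E''$ at a position $p-e_i$ with $i<k$. There are finitely many such $\epsilon$ by induction. Each admits finitely many $\eta$ by row-finiteness in colour $i$, and then finitely many $\alpha$ by finite alignment. This proves the claim. So each vertex is the range of finitely many edges in $E'\cup E''$. A nontrivial element of $\Sigma$ at position $p$ has degree at most $-p$, and (W1) follows.

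For $n\in\N^k$, translation by $-Qn$ maps $E'$ into itself, and maps the set of edges in (i) into itself. So it maps $E''$ and $\Sigma$ into themselves, which gives $\Sigma\subseteq\Sigma_n$. Finally, let $\epsilon$ be any edge of $\tL$. For large $N$, the edge $\epsilon-Q(N\one)=\epsilon-N(1,2,\dots,k)$ either belongs to $E'$ or is one of the edges in (i). Since the subcategories $\Sigma_n$ increase with $n$, their union is $\tL$. This proves (W3).
\end{proof}

\section{A $k$-graph with no desingularisation}\label{negative}

\begin{thm}\label{main}
Let $k\ge2$. There is a finitely-aligned $k$-graph $\Lambda_k$ with one vertex, row-finite in all but two colours, such that the following hold for every row-finite $l$-graph $\Gamma$ with $l\le k$.
\begin{itemize}
\item[(a)] There is no proper continuous homomorphism $\GG_{\Lambda_k}\to\GG_\Gamma$.
\item[(b)] The groupoids $\GG_{\Lambda_k}\times\RR$ and $\GG_\Gamma\times\RR$ are not isomorphic.
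\item[(c)] No isomorphism $C^*(\Lambda_k)\otimes\KK\to C^*(\Gamma)\otimes\KK$ carries $C_0(\partial\Lambda_k)\otimes c_0$ onto $C_0(\partial\Gamma)\otimes c_0$.
\end{itemize}
In particular, $\Lambda_k$ has no desingularisation.
\end{thm}

We first isolate a compactness property of the degree cocycle of a row-finite graph. We then define $\Lambda_k$, and show that no cocycle from its groupoid into $\Z^l$, $l\le k$, has this property.

\begin{definition}
Let $c:G\to\Z^l$ be a cocycle. For $K\subseteq G$ and $h\in\N^l$, let $K_h$ be the set of products $g_1\cdots g_n$ such that $n\ge1$, each $g_i\in K$, and
\[
c(g_1\cdots g_i)\le h\quad\text{for }1\le i\le n.
\]
We say that $c$ is \emph{confined} if $\{g\in K_h:c(g)\ge-h\}$ is relatively compact for every compact $K$ and every $h$.
\end{definition}

\begin{prop}\label{rf confined}
If $\Gamma$ is a row-finite $l$-graph, then $c_\Gamma$ is confined.
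\end{prop}

\begin{proof}
Cover $K$ by finitely many sets $Z(\lambda,\mu)$. Let $A\in\N^l$ bound the degrees of the paths involved, and let $V$ be the finite set of their ranges. Suppose that $g=g_1\cdots g_n$ is as in the definition of $K_h$, and that $c_\Gamma(g)\ge-h$. Write
\[
g_i=(x_{i-1},m_i-m_i',x_i),\quad\text{where }\sigma_{m_i}(x_{i-1})=\sigma_{m_i'}(x_i)\text{ and }m_i,m_i'\le A.
\]
Put $p_0:=0$, $p_i:=c_\Gamma(g_1\cdots g_i)$, and $q_i:=p_{i-1}+m_i=p_i+m_i'$.

Since $d(x_{i-1})-m_i=d(x_i)-m_i'$, the vector $\delta:=p_i+d(x_i)\in(\Z\cup\{\infty\})^l$ does not depend on $i$, and each $q_i\le\delta$. So $q:=q_1\vee\dots\vee q_n$ satisfies $p_i\le q\le\delta$ for all $i$. Thus all the paths $\sigma_{q-p_i}(x_i)$ are defined, and
\[
\sigma_{q-p_{i-1}}(x_{i-1})=\sigma_{q-q_i}(\sigma_{m_i}(x_{i-1}))=\sigma_{q-q_i}(\sigma_{m_i'}(x_i))=\sigma_{q-p_i}(x_i).
\]
It follows that $g\in Z(\lambda,\mu)$ for $\lambda:=x_0(0,q)$ and $\mu:=x_n(0,q-p_n)$. We have $q\le h+A$, so both paths have degree at most $2h+A$. Both have range in $V$. Row-finiteness leaves only finitely many such pairs.
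\end{proof}

We now define the example. A one-vertex $2$-graph is specified by a set of red edges (colour 1), a set of blue edges (colour 2), and any permutation $(e,f)\mapsto(e',f')$ of the set of red--blue pairs. The factorisation rules are then $ef=f'e'$ \cite[Section~6]{kp}.

\begin{definition}
Let $\Lambda_2$ have one vertex $v$, red edges $t_1$, $a$ and $a_j$ $(j\in\Z)$, and blue edges $t_2$, $b$ and $b_j$ $(j\in\Z)$. For all $j\in\Z$ we impose
\begin{align}
t_1b_{j+1}&=b_jt_1, & a_jt_2&=t_2a_{j+1},\label{shift rules}\\
a_jb_j&=b\,a_j, & a_jb&=b_ja_j,\label{red to blue}\\
a\,b_j&=b_ja_{j+1}, & a_{j+1}b_j&=b_ja,\label{blue to red}
\end{align}
and we let all other red--blue pairs commute. For $k\ge2$, let $\Lambda_k$ be the Cartesian product $\Lambda_2\times\N^{k-2}$.
\end{definition}

These rules do define a permutation. The rules (\ref{shift rules}) permute the pairs $(t_1,b_j)$ and the pairs $(a_j,t_2)$. The rules (\ref{red to blue}) interchange $(a_j,b_j)$ and $(a_j,b)$, and the rules (\ref{blue to red}) interchange $(a,b_j)$ and $(a_{j+1},b_j)$. All these sets of pairs are disjoint.

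\begin{lemma}\label{example basics}
The $k$-graph $\Lambda_k$ is finitely aligned. Projection onto the first factor identifies $\partial\Lambda_k$ with the set $X$ of all paths in $\Lambda_2$, of any degree, and the shifts $\sigma_{e_3},\dots,\sigma_{e_k}$ with the identity map of $X$.
\end{lemma}

\begin{proof}
For each red edge $e$, the map $f\mapsto f'$ permutes the blue edges. It shifts the $b_j$ if $e=t_1$, it transposes $b$ and $b_j$ if $e=a_j$, and it is the identity if $e=a$. So a red edge and a blue edge have exactly one minimal common extension, and $\Lambda_2$ is finitely aligned by Lemma~\ref{edges}(a). Minimal common extensions in $\Lambda_k$ correspond bijectively to those of the projections in $\Lambda_2$, so $\Lambda_k$ is finitely aligned.

Let $E\subseteq\Lambda_2\setminus\{v\}$ be finite. For large $j$, neither $a_j$ nor $b_{j+1}$ is an initial segment of a member of $E$. Then $a_jb_{j+1}=b_{j+1}a_j$ has no common extension with any member of $E$. So a finite subset of $\Lambda_k$ is exhaustive exactly when it meets $\{v\}\times\N^{k-2}$. Hence the boundary paths of $\Lambda_k$ are the paths with infinite degree in the colours $3,\dots,k$, and the result follows.
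\end{proof}

\begin{notation}
Put $\GG:=\GG_{\Lambda_k}$. Its unit space $X$ is compact. We write $t_1^\infty$ and $t_2^\infty$ for the elements $t_1t_1\cdots$ and $t_2t_2\cdots$ of $X$. For $p\in\Z^k$ with $p_1,p_2\ge0$ we have a compact open bisection
\[
T_p:=\{(t_1^{p_1}t_2^{p_2}x,p,x):x\in X\}.
\]
\end{notation}

We have $Z(\lambda)Z(\mu)=Z(\lambda\mu)$ and $Z(\lambda)^{-1}Z(\lambda)=X$. So (\ref{shift rules}) gives
\begin{equation}\label{transport}
\begin{aligned}
Z(b_{j+p_1})&=T_p^{-1}Z(b_j)T_p&&\text{if }p_2=0,\\
Z(a_{j+p_2})&=T_p^{-1}Z(a_j)T_p&&\text{if }p_1=0,
\end{aligned}
\end{equation}
while (\ref{red to blue}) and (\ref{blue to red}) give
\begin{equation}\label{convert}
\begin{aligned}
Z(b_j)&=Z(a_j)^{-1}Z(b)Z(a_j),\\
Z(a_{j+1})&=Z(b_j)^{-1}Z(a)Z(b_j).
\end{aligned}
\end{equation}
These identities drive the proof. By (\ref{transport}), an edge of one colour can be moved in the direction of the other colour, and by (\ref{convert}) its colour can be changed. Alternating the two lets an edge travel in any direction of the positive quadrant. To use this against an arbitrary cocycle we need the next estimate, which is proved in the appendix.

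\begin{prop}\label{estimate}
Let $c:\GG\to\Z^l$ be a cocycle. There are a homomorphism $M:\Z^k\to\Z^l$ and an integer $L\ge0$ such that
\begin{itemize}
\item[(a)] $\|c(g)-Mp\|\le L$ whenever $p_1,p_2\ge0$ and $g\in T_p$; and
\item[(b)] $\|c(g)\|\le L$ whenever $g$ belongs to $Z(a)$, to $Z(b)$, or to $Z(a_j)\cup Z(b_j)$ for some $j\ge0$.
\end{itemize}
\end{prop}

\begin{prop}\label{not confined}
If $l\le k$, then no cocycle $c:\GG\to\Z^l$ is confined.
\end{prop}

We first find the constraints that confinement puts on $M$.

\begin{lemma}\label{cone}
Let $c:\GG\to\Z^l$ be confined, and let $M$ and $L$ be as in Proposition~\ref{estimate}. If $q\in\Z^k$ and $Mq\le0$, then $q_1\le0$ and $q_2\le0$. Moreover, $M$ is injective.
\end{lemma}

\begin{proof}
Suppose that $Mq\le0$ and $q_1>0$, and put $q':=q-q_2e_2$. Let $X_2:=\{y\in X:t_2y=y\}$. Since $t_1$ and $a$ commute with $t_2$, this set is invariant under $y\mapsto t_1y$ and $y\mapsto ay$. For $y\in X_2$ and $n\ge0$ we have $(y,e_2,y)^n\in T_{ne_2}$. Letting $n\to\infty$ in Proposition~\ref{estimate}(a) gives $c(y,e_2,y)=Me_2$. Therefore the elements
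\[
g(n,y):=(t_1^{nq_1}y,nq,y)=(t_1^{nq_1}y,nq',y)(y,e_2,y)^{nq_2}\qquad(n\ge0,\ y\in X_2)
\]
satisfy $\|c(g(n,y))-nMq\|\le L$. They also satisfy
\begin{equation}\label{expand}
g(n,y)=g(1,t_1^{(n-1)q_1}y)\cdots g(1,t_1^{q_1}y)\,g(1,y),
\end{equation}
and all the $g(1,y)$ lie in the compact set $T_{q'}T_{e_2}^{q_2}$. Let $K$ be the union of this set, its inverse, and $Z(a)$.

Put $z:=t_2^\infty$, and consider
\[
\gamma_n:=g(n,az)\,(az,e_1,z)\,g(n,z)^{-1}=(t_1^{nq_1}az,\,e_1,\,t_1^{nq_1}z).
\]
Use (\ref{expand}) to write $\gamma_n$ as a product of elements of $K$. Each partial product has the form $g(i,y)$ or $g(n,az)(az,e_1,z)g(i,z)^{-1}$ with $0\le i\le n$. The value of $c$ on it is within $3L$ of $iMq$ or of $(n-i)Mq$, respectively. Hence $\gamma_n\in K_{3L\one}$ and $\|c(\gamma_n)\|\le3L$. By confinement, $\{\gamma_n:n\ge1\}$ is relatively compact.

However, suppose that $\gamma_n\in Z(\lambda,\mu)$ and that $m:=d(\mu)_1<nq_1$. Deleting $\lambda$ from the range of $\gamma_n$ and $\mu$ from its source gives
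\[
t_1^{nq_1-m-1}az=t_1^{nq_1-m}z,
\]
which is false because $a\ne t_1$. So each $Z(\lambda,\mu)$ contains $\gamma_n$ for only finitely many $n$. This contradiction shows that $q_1\le0$. Interchanging the colours, and using $b$ and $t_1^\infty$ in place of $a$ and $t_2^\infty$, shows that $q_2\le0$.

Now suppose that $Mq=0$. Applying the above to $\pm q$ gives $q_1=q_2=0$. For $n\ge1$ we have $(v,q,v)^n\in T_{nq}$, so $c(v,q,v)=0$ by Proposition~\ref{estimate}(a). By confinement, the powers $(v,nq,v)$ form a relatively compact set. The degree cocycle is bounded on that set, and hence $q=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{not confined}]
Suppose that $c$ is confined. By Lemma~\ref{cone}, $M$ is injective. Since $l\le k$, we must have $l=k$, and $M\Z^k$ has finite index in $\Z^k$. So there exists $p\in\Z^k$ with
\[
Mp\ge6L\one.
\]
Applying Lemma~\ref{cone} to $-p$ gives $p_1,p_2\ge0$. Put $p'':=p_2e_2$ and $p':=p-p''$. Let $K$ be the union of the compact sets $T_{p'}$, $T_{p''}$, $Z(a)$, $Z(b)$, $Z(a_0)$ and their inverses.

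Let $j\ge0$, let $B$ be $Z(a_j)$ or $Z(b_j)$, and suppose that $B\subseteq K_h$ for some $h\in\N^k$. We make two observations.
\begin{itemize}
\item[(1)] The bisection obtained from $B$ by (\ref{convert}) is contained in $K_{h+2L\one}$.
\item[(2)] Let $q=p'$ if $B=Z(b_j)$, and $q=p''$ if $B=Z(a_j)$. If $h\ge Mq$, then $T_q^{-1}BT_q\subseteq K_{h-Mq+L\one}$.
\end{itemize}

For (1), an element of the new bisection has the form $g^{-1}g'g''$ with $g,g''\in B$ and $g'\in Z(a)\cup Z(b)$. Write $g=g_1\cdots g_n$ and $g''=g_1''\cdots g_m''$ as in the definition of $K_h$. The partial products of $g_n^{-1}\cdots g_1^{-1}g'g_1''\cdots g_m''$ are
\[
g^{-1}g_1\cdots g_i\quad(0\le i<n)\qquad\text{and}\qquad g^{-1}g'g_1''\cdots g_i''\quad(0\le i\le m).
\]
By Proposition~\ref{estimate}(b), $c$ is at most $h+2L\one$ on all of them.

For (2), consider $g^{-1}g'g''$ with $g,g''\in T_q\subseteq K$ and $g'\in B$, and expand $g'$ as in the definition of $K_h$. Since $c(g^{-1})\le-Mq+L\one$, every partial product except possibly the last has $c\le h-Mq+L\one$. By (\ref{transport}) and Proposition~\ref{estimate}(b), the last one has $c\le L\one\le h-Mq+L\one$.

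Now fix $h\in\N^k$ with $h\ge L\one$, $h\ge Mp'$ and $h\ge Mp$. Then $Z(a_0)\subseteq K_h$. If $j\ge0$ and $Z(a_j)\subseteq K_h$, then (1), (2), (1) and (2) give in turn
\begin{align*}
Z(b_j)&\subseteq K_{h+2L\one},\\
Z(b_{j+p_1})&\subseteq K_{h-Mp'+3L\one},\\
Z(a_{j+p_1+1})&\subseteq K_{h-Mp'+5L\one},\\
Z(a_{j+p_1+p_2+1})&\subseteq K_{h-Mp+6L\one}\subseteq K_h.
\end{align*}
So $K_h$ contains $Z(a_j)$ for infinitely many $j\ge0$. On these sets $c\ge-L\one\ge-h$, so their union is relatively compact.

But if $Z(\lambda,\mu)$ meets $Z(a_j)$, then $d(\lambda)=d(\mu)+e_1\ge e_1$ and $\lambda(0,e_1)=a_j$. So each $Z(\lambda,\mu)$ meets at most one $Z(a_j)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The graph $\Lambda_k$ is finitely aligned by Lemma~\ref{example basics}, and it has one edge in each of the colours $3,\dots,k$.

(a) Suppose that $\psi:\GG\to\GG_\Gamma$ is a proper continuous homomorphism, and put $c:=c_\Gamma\circ\psi$. For compact $K\subseteq\GG$, the set $\{g\in K_h:c(g)\ge-h\}$ is mapped by $\psi$ into $\{g\in\psi(K)_h:c_\Gamma(g)\ge-h\}$. The latter is relatively compact by Proposition~\ref{rf confined}. Since $\psi$ is proper, $c$ is confined, contrary to Proposition~\ref{not confined}.

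(b) Suppose that $\phi:\GG\times\RR\to\GG_\Gamma\times\RR$ is an isomorphism. The subgroupoid $\phi(\GG\times\{(0,0)\})$ is closed and has compact unit space. So it lies in $\GG_\Gamma\times(J\times J)$ for some finite $J\subseteq\N$. Projecting onto $\GG_\Gamma$ then gives a proper continuous homomorphism $\GG\to\GG_\Gamma$, contrary to (a).

(c) This follows from (b) and Theorem~\ref{reconstruct}.

Finally, the inclusion of $\GG_\Gamma|_U$ in $\GG_\Gamma$ is proper when $U$ is clopen. So (a) shows that $\Lambda_k$ has no desingularisation.
\end{proof}

\section{Connections to other desingularisations}\label{connections}

\subsection{Directed graphs}

Every $1$-graph satisfies the hypotheses of Theorem~\ref{one colour}, so we recover the existence of desingularisations from \cite{dt}. The graphs produced are different. Drinen and Tomforde replace the edges at an infinite receiver by paths of unbounded length. Our construction has $Q=1$ when $k=1$, so it preserves the gauge action.

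For $k\ge2$, Theorem~\ref{one colour} preserves the gauge action up to the automorphism of $\T^k$ determined by $Q$. This change of coordinates cannot be avoided. Consider the $2$-graph with the single red edge $t_1$, the blue edges $b_j$ $(j\in\Z)$, and the rules $t_1b_{j+1}=b_jt_1$. Theorem~\ref{one colour} applies to it. For $j\ge0$ we have $Z(b_j)=Z(t_1)^{-j}Z(b_0)Z(t_1)^j$, and all the partial products here have degree at most $e_2$. So the degree cocycle is not confined. By Proposition~\ref{rf confined}, no desingularisation of this graph has $c_\Gamma=c_\Lambda$.

\subsection{Row-finite $k$-graphs with sources}

If $\Lambda$ is row-finite, then
\[
\Sigma:=\tL^0\cup\{(\lambda,p):p+d(\lambda)\le0\}
\]
is a window with $Q$ the identity matrix. So Proposition~\ref{window} also recovers Farthing's result \cite{f} that $C^*(\Lambda)$ is a full corner in the algebra of a row-finite $k$-graph with no sources.

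\subsection{Kumjian--Pask algebras}

For a commutative unital ring $R$, the Kumjian--Pask algebra $\KP_R(\Lambda)$ of a finitely-aligned $k$-graph is the Steinberg algebra of $\GG_\Lambda$ \cite{cp}. Equivalent ample Hausdorff groupoids have Morita equivalent Steinberg algebras \cite{cs}. So in Theorem~\ref{one colour}, $\KP_R(\Lambda)$ is Morita equivalent to $\KP_R(\Gamma)$ for every $R$. Over $\Z$, Theorem~\ref{main} has a form which does not mention the diagonal.

\begin{cor}
Let $k\ge2$, and let $\Gamma$ be a row-finite $l$-graph with $l\le k$. Then the $*$-rings $\KP_\Z(\Lambda_k)\otimes M_\infty(\Z)$ and $\KP_\Z(\Gamma)\otimes M_\infty(\Z)$ are not isomorphic.
\end{cor}

\begin{proof}
These are the integral Steinberg algebras of $\GG_{\Lambda_k}\times\RR$ and $\GG_\Gamma\times\RR$. As in \cite{c} for directed graphs, their projections are diagonal. Indeed, if $f=f^*f$ and $x$ is a unit, then $f(x)=\sum_{s(g)=x}f(g)^2$. Since $f$ is integer-valued, $f(x)\le f(x)^2$, and so $f$ vanishes off the unit space. Thus the diagonal is the span of the projections, and every $*$-isomorphism preserves it.

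By \cite[Theorem~5.7]{s}, ample Hausdorff groupoids are isomorphic if their integral Steinberg algebras admit a diagonal-preserving isomorphism, provided that the integral group rings of their isotropy groups have only trivial units. The isotropy groups here are free abelian, so the result follows from Theorem~\ref{main}(b).
\end{proof}

\subsection{Conclusion}

Infinite receivers in one colour can always be removed from a finitely-aligned $k$-graph. Infinite receivers in two colours cannot, in any rank $k\ge2$, so no desingularisation of the kind found in \cite{dt,f} exists for all finitely-aligned $k$-graphs. We have not decided the weaker question of whether $C^*(\Lambda)$, with its diagonal forgotten, is always Morita equivalent to the algebra of a row-finite $k$-graph. Theorem~\ref{main} shows that such an equivalence cannot in general come from an equivalence of the path groupoids.

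\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{estimate}]
Since $\Z^l$ is abelian, $c$ takes the same value on conjugate isotropy elements. So whenever $(x,p,x)\in\GG$ and $\omega\in\Lambda_2$ we have
\begin{equation}\label{conj}
c(\omega x,p,\omega x)=c(x,p,x).
\end{equation}

Let $i\ge3$. By (\ref{conj}), the continuous function $x\mapsto c(x,e_i,x)$ is constant on $\Lambda_2\subseteq X$. This subset is dense, because a nonempty basic set $D_\lambda\setminus\bigcup_{\nu\in F}D_{\lambda\nu}$ contains $\lambda$. So the function has a constant value $m_i$ on $X$.

Next put $f(x):=c(t_1x,e_1,x)$, $z:=t_1^\infty$ and $m_1:=f(z)$. We claim that
\begin{equation}\label{birkhoff}
c(t_1^nx,ne_1,x)-nm_1=\sum_{i=0}^{n-1}\big(f(t_1^ix)-m_1\big)
\end{equation}
is bounded uniformly in $n\ge0$ and $x\in X$.

The function $f$ is locally constant and $X$ is compact. So $f$ is bounded, and there is a finite set $F\subseteq\Lambda_2$ such that $f(x)$ depends only on $\{\lambda\in F:x\in D_\lambda\}$. Choose $N\ge1$ such that, for every $\lambda\in F$, we have $|\lambda|\le N$, and every edge $b_j$ occurring in the blue path $\lambda(0,d(\lambda)_2e_2)$ has $|j|\le N$.

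Fix $x\in X$. Let $\omega$ be the longest initial segment of $x$ which is a word of length at most $N$ in the blue edges $t_2$ and $b$. It may be the empty word $v$. Write $x=\omega x'$. Since $\omega$ commutes with $t_1$, Equation~(\ref{conj}) gives $f(\omega z)=m_1$. We compare $t_1^ix=\omega t_1^ix'$ with $\omega z$, for $i\ge N$. Let $\lambda\in F$.

Suppose first that $d(\lambda)_2\le|\omega|$. Both paths have the initial segment $\omega t_1^N$, whose degree is at least $d(\lambda)$. So one of them lies in $D_\lambda$ if and only if the other does.

Now suppose that $d(\lambda)_2>|\omega|$. Then $\omega z\notin D_\lambda$ and $|\omega|<N$. If $t_1^ix\in D_\lambda$, then $x'$ has an initial blue edge. By the maximality of $\omega$ this edge is some $b_j$, where $j$ depends only on $x$. By (\ref{shift rules}), $t_1^ix$ then has the initial segment $\omega b_{j-i}$, and hence so does $\lambda$. This forces $|j-i|\le N$.

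It follows that $f(t_1^ix)=f(\omega z)=m_1$ for all but at most $3N+1$ values of $i\ge0$. Since $f$ is bounded, so is (\ref{birkhoff}).

This argument used only that $t_1$ commutes with $t_2$ and $b$ and shifts the edges $b_j$. The edge $t_2$ commutes with $t_1$ and $a$, and shifts the edges $a_j$ in the same way. So with $m_2:=c(t_2^\infty,e_2,t_2^\infty)$, the quantity $c(t_2^nx,ne_2,x)-nm_2$ is also uniformly bounded.

Define $Mp:=\sum_{i=1}^kp_im_i$. An element of $T_p$ is the product of an element of $T_{p_1e_1}$, an element of $T_{p_2e_2}$, and powers of isotropy elements $(x,e_i,x)$ with $i\ge3$. So there is a constant $L_0$ with $\|c(g)-Mp\|\le L_0$ for all $p$ and all $g\in T_p$.

For $j\ge0$, Equation~(\ref{transport}) gives
\[
Z(b_j)=T_{je_1}^{-1}Z(b_0)T_{je_1}\quad\text{and}\quad Z(a_j)=T_{je_2}^{-1}Z(a_0)T_{je_2}.
\]
Let $L_1$ bound $\|c\|$ on the compact set $Z(a)\cup Z(b)\cup Z(a_0)\cup Z(b_0)$. Then $\|c\|\le2L_0+L_1$ on $Z(a_j)\cup Z(b_j)$ for all $j\ge0$. So any integer $L\ge2L_0+L_1$ satisfies both (a) and (b).
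\end{proof}

\end{document}
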